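\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Exact Heat Distribution and Relaxation Transition\\ of Massive Relativistic Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The heat distribution of a massive Relativistic Ornstein-Uhlenbeck particle has so far been computed only numerically. We derive it analytically in one dimension, for any mass, time and initial temperature. The solution shows a sharp transition at $Mc^2=k_BT$. For lighter particles, the approach to the long-time distribution contains a power law whose exponent varies continuously with the temperature. For heavier particles it is exponential, and the relaxation rates form an infinite Efimov sequence. In higher dimensions we obtain the exact Laplace transform in time of the distribution. In every dimension we find its tails, which are Gaussian with a stretched-exponential correction, unlike the classical ones.
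\end{abstract}

\maketitle

\section{Introduction}

A small system in contact with a thermal bath receives a different amount of heat in each realization of its motion. Stochastic Thermodynamics assigns this heat to single trajectories \cite{sekimoto,seifert}, and its distribution has been calculated for many classical diffusions \cite{imparato,chatterjee,underdamped}.

When the thermal energy is comparable to the rest energy, the classical Langevin equation must be replaced by a relativistic one \cite{dunkel}. Such equations describe heavy quarks in a plasma \cite{akamatsu} and charge carriers in graphene \cite{pototsky}. The simplest is the Relativistic Ornstein-Uhlenbeck model \cite{debbasch}, whose thermodynamics was formulated in \cite{koide,pal}.

Paraguass\'u and Morgado \cite{PM} studied the heat distribution of this model in one dimension, starting from equilibrium with the bath. They treated the massless limit by path integrals, and the massive case by finite elements with all constants set to one. Pei, Chen and Quan \cite{pei} later solved the massless one-dimensional problem for a moving initial state, including the exchanged momentum. Relaxation was studied in \cite{angst,debbasch2,felderhof}. In particular, Angst proved that there is a spectral gap, and Felderhof related the three-dimensional spectrum to that of hydrogen. Gavassino \cite{gavassino} recently wrote the Schr\"odinger operator of the model for any mass and dimension, and analyzed its massless limit. To our knowledge, no analytical heat distribution is available at nonzero mass.

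Here we solve the massive problem. The light-cone momentum reduces the one-dimensional model to a Heun equation, which gives the heat distribution, Eq.~(\ref{main}). At the edge of the continuous spectrum this equation has elementary solutions. They yield the exact long-time behavior, Eq.~(\ref{long}), which changes its form at $Mc^2=k_BT$. The mechanism is the well-known critical coupling of an inverse-square potential \cite{case,efimov,kaplan}, and such potentials are known to produce continuously varying exponents in diffusion \cite{bray}. What we add is its occurrence in this model, the exact count of the modes, and the amplitudes.

Section~\ref{sec2} introduces the model and the heat. Section~\ref{sec3} recalls the massless case. Section~\ref{sec4} gives the exact solution and its behavior at small and large heat. Section~\ref{sec5} treats long times, and Section~\ref{sec6} higher dimensions. The results are discussed in Section~\ref{sec7}, and the asymptotic estimates are proved in the appendices.

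\section{Relativistic Ornstein-Uhlenbeck Model}\label{sec2}

In the rest frame of the bath, with $c=k_B=1$, the momentum of a particle of mass $M$ in $d$ dimensions obeys
\begin{equation}
d\bm p=-\gamma M\,\bm v\,dt+\sqrt{2\gamma MT}\,d\bm W_t ,
\end{equation}
where $\bm v=\bm p/E$ and $E=\sqrt{p^2+M^2}$. From now on energies and momenta are measured in units of $T$, and time in units of $T/(\gamma M)$. Then
\begin{equation}
d\bm p=-\bm v\,dt+\sqrt2\,d\bm W_t,\qquad E=\sqrt{p^2+m^2},\qquad m=\frac{Mc^2}{k_BT}.
\label{langevin}
\end{equation}
The particle starts from the J\"uttner distribution at any temperature $T_0$. With $\beta=T/T_0$, the initial density of $p=|\bm p|$ is
\begin{equation}
\frac{p^{d-1}e^{-\beta E}}{Z_\beta},\qquad Z_\beta=\int_0^\infty p^{d-1}e^{-\beta E}dp .
\end{equation}
For $d=1$ one has $Z_\beta=mK_1(\beta m)$. The case considered in \cite{PM} is $d=1$, $\beta=1$.

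Primes on $p$, $E$ and $v$ will denote final values. The transition density is $e^{-(E'-E)/2}K_t(\bm p,\bm p')$, where $K_t$ is the symmetric kernel of $e^{-tH}$ and \cite{risken,gavassino}
\begin{equation}
H=-\nabla^2+V,\qquad
V=\frac{v^2}{4}-\frac{\nabla\cdot\bm v}{2}
=\frac14-\frac{d-1}{2E}-\frac{m^2}{4E^2}-\frac{m^2}{2E^3}.
\label{potential}
\end{equation}
For $m>0$ the potential is smooth and bounded.

\subsection{Heat Functional}

The absorbed heat is the Stratonovich integral $Q=\int\bm v\circ d\bm p=E'-E$ \cite{koide,pal}. It depends only on the moduli $p$ and $p'$. Let $G_t(p,p')$ be the integral of $K_t$ over the sphere $|\bm p'|=p'$. For $Q>0$,
\begin{equation}
P(Q,t)=\frac{e^{-Q/2}}{Z_\beta}\int_0^\infty dp\;p^{d-1}e^{-\beta E}\,\frac{E'}{p'}\,G_t(p,p'),
\qquad E'=E+Q,\quad p'=\sqrt{E'^2-m^2}.
\label{pq}
\end{equation}
Since $p^{d-1}G_t(p,p')$ is symmetric, exchanging the endpoints gives
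\begin{equation}
P(-Q,t)=e^{(1-\beta)Q}P(Q,t),
\label{ft}
\end{equation}
which is the exchange fluctuation theorem \cite{jarzynski}. It is therefore enough to consider $Q>0$.

\section{Ultra-relativistic Regime}\label{sec3}

The case $m=0$, $d=1$ is Brownian motion with dry friction, and we use it only as a check. Its propagator is known \cite{touchette}. With $N_t(x)=e^{-x^2/4t}/\sqrt{4\pi t}$, the transition density of the modulus is
\begin{equation}
N_t(p'-p+t)+e^{-p'}\left[N_t(p+p'-t)+\frac12\,\mathrm{erfc}\,\frac{p+p'-t}{2\sqrt t}\right].
\end{equation}
This corresponds to $V=1/4-\delta(p)$. (The expression printed in \cite{PM} corresponds to a well of half this strength.) For $\beta=1$, one integration by parts in Eq.~(\ref{pq}) gives
\begin{equation}
P(Q,t)=N_t(|Q|+t)+\frac14e^{-|Q|}\,\mathrm{erfc}\,\frac{|Q|-t}{2\sqrt t}.
\label{massless}
\end{equation}
The distribution is finite at $Q=0$. For fixed $Q>0$ and large $t$,
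\begin{equation}
P(Q,t)-\frac12e^{-Q}=\frac{e^{-t/4}}{t^{3/2}}\left[\frac{(2-Q)e^{-Q/2}}{2\sqrt\pi}+o(1)\right].
\label{masslesslong}
\end{equation}
We will see that any nonzero mass changes both properties.

\section{Exact Solution}\label{sec4}

Let $d=1$ and $m>0$. Then $G_t$ is the kernel of $e^{-tH}$ on $p>0$ with a Neumann condition at the origin. We need the solutions of $H\psi=(1/4-\kappa^2)\psi$ for $\mathrm{Re}\,\kappa\ge0$.

Put $s=\kappa^2-1/4$ and $\chi=\psi_p+v\psi/2$, and introduce the rapidity by $p=m\sinh\theta$, $E=m\cosh\theta$. The eigenvalue equation becomes
\begin{equation}
\psi_\theta=E\chi-\frac p2\psi,\qquad \chi_\theta=sE\psi+\frac p2\chi .
\label{system}
\end{equation}
We make the invertible substitution
\begin{equation}
\psi=e^{-\kappa E}\left[w+\frac{y}{\kappa+1/2}\right],\qquad
\chi=e^{-\kappa E}\left[\left(\kappa-\tfrac12\right)w+y\right].
\label{subst}
\end{equation}
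Direct insertion shows that Eq.~(\ref{system}) is equivalent to
\begin{equation}
w_\theta=(E-p)\,y,\qquad y_\theta=2\kappa p\,y+s(E+p)\,w .
\end{equation}
Since $E\pm p=me^{\pm\theta}$, eliminating $y$ leaves
\begin{equation}
w_{\theta\theta}+(1-2\kappa m\sinh\theta)\,w_\theta=m^2s\,w .
\label{weq}
\end{equation}
In terms of the light-cone momentum $\xi=E+p$, we have $y=\xi^2w_\xi/m^2$ and
\begin{equation}
(\xi^2w_\xi)_\xi-\kappa(\xi^2-m^2)\,w_\xi=m^2s\,w .
\label{heun}
\end{equation}

This is a doubly confluent Heun equation, and we apply the usual Laplace method \cite{slavyanov}. For $\kappa\ne0$ we set
\begin{equation}
w=1+\frac{m^2s}{\kappa}\int_0^\infty e^{-\xi\tau}h(\tau)\frac{d\tau}{\tau},\qquad h(0)=0,\quad h_\tau(0)=1 .
\label{laplace}
\end{equation}
Two integrations by parts give $\xi^2w_\xi=-(m^2s/\kappa)\,[1+\int_0^\infty e^{-\xi\tau}h_{\tau\tau}d\tau]$. Hence Eq.~(\ref{heun}) holds if
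\begin{equation}
h_{\tau\tau}=\frac{m^2}{\tau}\left[\kappa-\frac1{4(\tau+\kappa)}\right]h .
\label{heq}
\end{equation}
The solution is a confluent Heun function. It is given by the following series in $m^2$:
\begin{equation}
h=\sum_{n\ge0}m^{2n}h_n,\qquad h_0=\tau,\qquad
h_{n+1}(\tau)=\int_0^\tau(\tau-x)\left[\kappa-\frac1{4(x+\kappa)}\right]h_n(x)\frac{dx}{x}.
\label{series}
\end{equation}
The bracket is bounded by $L=|\kappa|+1/(4|\kappa|)$, so by induction $|h_n|\le L^n\tau^{n+1}/[n!(n+1)!]$. The series thus converges for every mass, and $|h|\le\tau e^{2m\sqrt{L\tau}}$. This justifies the operations on Eq.~(\ref{laplace}). It also shows that the integrals below are analytic for $\mathrm{Re}\,\kappa>0$, and jointly continuous in $m$ and $\kappa\neq0$ up to the imaginary axis.

Returning to Eq.~(\ref{subst}) and defining $f=2\kappa\psi$, we find
\begin{equation}
f(p,\kappa)=e^{-\kappa E}\left\{1+m^2\left(\kappa-\tfrac12\right)\int_0^\infty e^{-(E+p)\tau}\left[1+\frac1{2(\tau+\kappa)}\right]h(\tau)\frac{d\tau}{\tau}\right\}.
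\label{jost}
\end{equation}
As $p\to\infty$, $f=e^{-\kappa p}[1+O(1/p)]$, so $f$ is the Jost solution. The Jost function of the Neumann problem, $F(\kappa)=-f_p(0,\kappa)=-2\kappa\chi|_{p=0}$, is
\begin{equation}
F(\kappa)=\left(\kappa-\tfrac12\right)e^{-\kappa m}\left\{-2\kappa+m^2\left(\kappa+\tfrac12\right)\int_0^\infty e^{-m\tau}(1-2\kappa+2\tau)\,h(\tau)\frac{d\tau}{\tau}\right\}.
\label{F}
\end{equation}
For $m\to0$ these expressions reduce to $f=e^{-\kappa p}$ and $F=\kappa-1/2$, as they should for a delta well.

Because $V-1/4$ is integrable, the standard eigenfunction expansion applies \cite{titchmarsh}. The eigenvalues below $1/4$ are $\lambda_n=1/4-\kappa_n^2$, where $1/2=\kappa_0>\kappa_1>\dots>0$ are the zeros of $F$, all of them simple. Their eigenfunctions $\varphi_n$ are the $f(p,\kappa_n)$, normalized on $p>0$. Above $1/4$ the spectrum is absolutely continuous, with measure $(2/\pi)k^2dk/|F(ik)|^2$ and eigenfunctions
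\begin{equation}
\varphi(p,k)=\frac1k\,\mathrm{Im}\left[F(ik)\,\overline{f(p,ik)}\right],\qquad \varphi(0,k)=1 .
\end{equation}
The point $1/4$ is not an eigenvalue, since the solution found in Eq.~(\ref{threshold}) below is not square integrable.

For a function $\varphi$, define
\begin{equation}
I_Q[\varphi]=\frac{e^{-Q/2}}{mK_1(\beta m)}\int_0^\infty dp\;e^{-\beta E}\,\frac{E'}{p'}\,\varphi(p)\,\varphi(p'),\qquad E'=E+Q .
\end{equation}
Inserting the expansion in Eq.~(\ref{pq}), we obtain the heat distribution for all $m,\beta,t,Q>0$:
\begin{equation}
\boxed{\;P(Q,t)=P_\infty(Q)+\sum_{n\ge1}e^{-\lambda_nt}I_Q[\varphi_n]
+\frac2\pi\int_0^\infty\frac{k^2\,e^{-(k^2+1/4)t}}{|F(ik)|^2}\,I_Q[\varphi(\cdot,k)]\,dk\;}
\label{main}
\end{equation}
Here $P_\infty(Q)=I_Q[e^{-E/2}]/[mK_1(m)]$ is the contribution of $\lambda_0=0$. The interchange of integrals is allowed. Indeed, by the Cauchy-Schwarz inequality the expansion of $G_t(p,p')$ is absolutely bounded by $[G_t(p,p)G_t(p',p')]^{1/2}$, and this is bounded in $p$ and $p'$ because $V$ is.

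The odd states follow from the same formulas, with $F(\kappa)$ replaced by $f(0,\kappa)$ and a Dirichlet condition at the origin. If $G_t^-$ is the resulting kernel, then for signed momenta $2K_t=G_t+\mathrm{sgn}(pp')\,G_t^-$. This extends the joint distribution of \cite{pei} to massive particles. The pair $(Q^0,Q^1)=(E'-E,p'-p)$, with $|Q^1|>|Q^0|$, determines $p$ and $p'$ uniquely. For any initial density $\rho$, its density is therefore $\rho(p)e^{-Q^0/2}K_t(p,p')/|v'-v|$.

\subsection{Small and Large Heat}

The numerical solution in \cite{PM} has a sharp peak at $Q=0$. This peak is in fact a divergence. For $p\le1$ and small $Q$, smoothness of the kernel gives $e^{-\beta E}E'G_t(p,p')=me^{-\beta m}G_t(0,0)+O(p')$. Also $p'^2=p^2+2EQ+Q^2$, so $\int_0^1dp/p'=\frac12\ln(1/Q)+O(1)$. The range $p>1$ gives a bounded contribution to Eq.~(\ref{pq}). Hence
\begin{equation}
P(Q,t)=\frac{e^{-\beta m}\,G_t(0,0)}{2K_1(\beta m)}\,\ln\frac1{|Q|}+O(1),\qquad Q\to0 .
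\label{small}
\end{equation}
The classical free particle has the same type of singularity \cite{underdamped}.

The tails, on the other hand, are not classical. In Appendix~\ref{appB} we show that, in every dimension and for fixed $m,\beta,t>0$,
\begin{equation}
P(Q,t)\sim\frac{Q^{(d-1)/2}}{Z_\beta\sqrt{2t\Lambda}}\left(\frac{\Lambda}{2\beta}\right)^{(d+1)/2}
\exp\left[-\frac{(Q+t)^2-m^2}{4t}-\Lambda\right],\qquad \Lambda=m\sqrt{\frac{\beta Q}{t}},
\label{tail}
\end{equation}
as $Q\to+\infty$. The symbol $\sim$ means that the ratio of the two sides tends to one. The negative tail follows from Eq.~(\ref{ft}).

Thus the exponential tails of the classical particle \cite{underdamped} become Gaussian at every finite time. The reason is that the speed is bounded, so a large change of energy requires an equally large change of momentum. The mass produces the stretched exponential $e^{-\Lambda}$, which comes from particles whose initial momentum is of order $\sqrt Q$.

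\section{Long-time Regime}\label{sec5}

We keep $d=1$. The long-time behavior of Eq.~(\ref{main}) is decided near $\kappa=0$. At this point Eq.~(\ref{weq}) has constant coefficients, and its solutions are $w=e^{(-1/2\pm\nu)\theta}$ with
\begin{equation}
\nu=\frac12\sqrt{1-m^2}.
\end{equation}
The conditions $\psi(0)=1$, $\chi(0)=0$ become $w(0)=1/2$, $w_\theta(0)=m/4$. Equation~(\ref{subst}) then gives the elementary function
\begin{equation}
\varphi_*(p)\equiv\varphi(p,0)=\cosh\frac\theta2\,\cosh\nu\theta-(1+m)\,\sinh\frac\theta2\;\frac{\sinh\nu\theta}{2\nu}.
\label{threshold}
\end{equation}
At $m=1$ this reads $\cosh(\theta/2)-\theta\sinh(\theta/2)$.

By the oscillation theorem \cite{gst}, the number of even eigenvalues below $1/4$ equals the number of zeros of $\varphi_*$ in $\theta>0$. For $m\le1$ these zeros solve
\begin{equation}
(1+m)\tanh\frac\theta2\;\frac{\tanh\nu\theta}{2\nu}=1 .
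\end{equation}
The left side increases from zero to $\sqrt{(1+m)/(1-m)}>1$, so there is exactly one zero. It is accounted for by $\lambda_0=0$, and \emph{the sum in Eq.~(\ref{main}) is empty for $m\le1$}. For $m>1$ the index $\nu$ is imaginary, $\varphi_*$ oscillates, and \emph{the sum has infinitely many terms}.

The odd solution at $\kappa=0$ is proportional to $\sinh(\theta/2)\cosh\nu\theta-(1-m)\cosh(\theta/2)\sinh(\nu\theta)/2\nu$. It is never square integrable, and it is positive for $\theta>0$ when $m\le1$. Therefore the whole spectrum of the process is $\{0\}\cup[1/4,\infty)$ if and only if $m\le1$. In this range the gap, whose existence was proved in \cite{angst}, is exactly $\gamma Mc^2/4k_BT$ in physical units.

To obtain the amplitudes we need $F$ near the origin. Appendix~\ref{appA} shows that
\begin{equation}
F(\kappa)=-\frac14\sqrt{\frac{\kappa}{\pi m}}\left[S(\kappa)+O(|\kappa|^{1/4})\right],\qquad
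S(\kappa)=\sum_\pm(1+m\mp2\nu)\,\Gamma(\pm\nu)\left(\frac{\kappa m}{4}\right)^{\mp\nu},
\label{smallk}
\end{equation}
uniformly for $\mathrm{Re}\,\kappa\ge0$ and for $m$ in compact subsets of $(0,\infty)$. At $m=1$ the sum is understood as its limit, $S=-4[\ln(\kappa/4)+1+\gamma_E]$, where $\gamma_E$ is Euler's constant.

The spectral density at small $k$ is then
\begin{equation}
\frac{2k^2}{\pi|F(ik)|^2}\sim\frac{32\,m\,(m/4)^{2\nu}}{(1+m-2\nu)^2\,\Gamma(\nu)^2}\,k^{1+2\nu}\quad(m<1),\qquad
\frac{2k^2}{\pi|F(ik)|^2}\sim\frac{2k}{\ln^2k}\quad(m=1).
\label{density}
\end{equation}

Two bounds allow us to use this in Eq.~(\ref{main}). First, for $t\ge1$, the part of $G_t(p,p')$ with spectral values at least $\lambda$ is bounded by $e^{-\lambda(t-1)}[G_1(p,p)G_1(p',p')]^{1/2}\le Ce^{-\lambda t}$. Only the lowest nonzero spectral values thus matter. Second, for any $\eta>0$, the quantity $X=\varphi_p^2+(k^2+\eta^2)\varphi^2$ obeys $X_p\le(\eta+|V-1/4|/\eta)X$. Hence $|\varphi(p,k)|\le C_\eta e^{\eta p/2}$ for $k\le1$. Taking $\eta<\beta$, dominated convergence gives $I_Q[\varphi(\cdot,k)]\to I_Q[\varphi_*]$ as $k\to0$.

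It remains to integrate Eq.~(\ref{density}) against $e^{-k^2t}$. For fixed $Q>0$ and $t\to\infty$, the result is
\begin{equation}
\boxed{\;P(Q,t)-P_\infty(Q)=
\begin{cases}
\dfrac{16\,m\,\nu\,(m/4)^{2\nu}}{(1+m-2\nu)^2\,\Gamma(\nu)}\;\dfrac{e^{-t/4}}{t^{1+\nu}}\,\big(I_Q[\varphi_*]+o(1)\big), & m<1,\\[12pt]
\dfrac{4\,e^{-t/4}}{t\,\ln^2t}\,\big(I_Q[\varphi_*]+o(1)\big), & m=1,\\[12pt]
e^{-\lambda_1t}\,\big(I_Q[\varphi_1]+o(1)\big),\qquad \lambda_1<\frac14, & m>1 .
\end{cases}\;}
\label{long}
\end{equation}
The amplitudes do not vanish identically. Both $\varphi_*$ and $\varphi_1$ are nonzero at the origin, so $I_Q\to+\infty$ as $Q\to0$, as in Eq.~(\ref{small}).

As a check, let $m\to0$ in the first line with $\beta=1$. The prefactor tends to $2/\sqrt\pi$, and $\varphi_*\to1-p/2$. Then $I_Q[\varphi_*]\to(2-Q)e^{-Q/2}/4$, and we recover Eq.~(\ref{masslesslong}).

The exponent $1+\nu$ decreases continuously from $3/2$ to $1$ as the bath is cooled towards $k_BT=Mc^2$. Below this temperature discrete rates appear. Appendix~\ref{appA} shows that they accumulate geometrically,
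\begin{equation}
\lim_{n\to\infty}\frac{1/4-\lambda_{n+1}}{1/4-\lambda_n}=\exp\left(-\frac{4\pi}{\sqrt{m^2-1}}\right),
\label{efimov}
\end{equation}
and that the slowest one leaves the continuum with an essential singularity,
\begin{equation}
\frac14-\lambda_1\sim16\,e^{-2-2\gamma_E}\exp\left(-\frac{4\pi}{\sqrt{m^2-1}}\right),\qquad m\to1^+ .
\label{bkt}
\end{equation}

These are the Efimov and Berezinskii-Kosterlitz-Thouless scalings of an inverse-square potential \cite{efimov,kaplan}. Their origin here is kinematic. A fast massive particle has $v^2=1-m^2/E^2$, so its friction is slightly weaker than dry friction. This gives $V-1/4\simeq-m^2/4p^2$, which reaches the critical strength $-1/4p^2$ at $m=1$. The parameters used in \cite{PM} happen to lie exactly at this point.

\section{Higher Dimensions}\label{sec6}

For $d\ge2$ the potential (\ref{potential}) has an attractive Coulomb tail. There are then discrete rates for every mass, as found in \cite{felderhof} for $d=3$, and the transition is absent. The massless radial process is a Bessel process with constant drift, solved in \cite{linetsky}. We now solve the massive one after a Laplace transform in time.

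Let $s>0$, $\kappa=\sqrt{s+1/4}$ and $a=\kappa-1/2>0$. We need the decreasing solution of the backward equation $u_{pp}+[(d-1)/p-v]u_p=su$. With $z=u_p/p$ it reads
\begin{equation}
u_E=Ez,\qquad (E^2-m^2)(z_E-z)+d\,Ez=sEu .
\label{dsystem}
\end{equation}
We look for $u=\int_0^\infty e^{-(a+\tau)E}A\,d\tau$ and $z=-\int_0^\infty e^{-(a+\tau)E}B\,d\tau$, with $B$ and $\tau A$ vanishing at $\tau=0$. Integrating by parts, Eq.~(\ref{dsystem}) holds if
\begin{equation}
B_\tau=(\tau+a)A,\qquad \big[\tau(\tau+2\kappa)A-(d-1)B\big]_\tau=m^2(\tau+a+1)B .
\label{AB}
\end{equation}

Define
\begin{equation}
\Omega(\tau)=\tau^{\varrho}(\tau+2\kappa)^{d-1-\varrho},\qquad \varrho=\frac{(d-1)a}{2\kappa}>0,
\end{equation}
so that $\Omega_\tau/\Omega=(d-1)(\tau+a)/[\tau(\tau+2\kappa)]$. Writing $\tau(\tau+2\kappa)A=\Omega Y$, Eq.~(\ref{AB}) becomes $(d-1)B_\tau=\Omega_\tau Y$ and $\Omega Y_\tau=m^2(\tau+a+1)B$. With $Y(0)=1$, this is
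\begin{equation}
Y(\tau)=1+\frac{m^2}{d-1}\int_0^\tau dx\,\frac{x+a+1}{\Omega(x)}\int_0^xY\,d\Omega .
\label{Y}
\end{equation}
Since $\Omega(x)^{-1}\int_0^xY\,d\Omega$ is an average of $Y$, iteration gives a series in $m^2$ with positive terms, convergent for all $m$ and $\tau$.

To control its growth, put $\tilde Y=m(\tau+a+1)B/\Omega\geq0$. Then $Y_\tau=m\tilde Y$ and, for large $\tau$, $(Y+\tilde Y)_\tau\le[m+O(1/\tau)](Y+\tilde Y)$. So $Y$ grows at most like a power of $\tau$ times $e^{m\tau}$. Therefore
\begin{equation}
u(p)=\int_0^\infty e^{-(a+\tau)E}\,\frac{\Omega(\tau)\,Y(\tau)}{\tau(\tau+2\kappa)}\,d\tau
\label{u}
\end{equation}
converges for $p>0$, and is a positive solution decreasing to zero.

The solution regular at the origin is increasing, so $u$ is independent of it and diverges as $p\to0$. With $\mu(p)=p^{d-1}e^{-E}$, the regular solution is thus $u(p)\int_0^pdr/[\mu(r)u(r)^2]$. The resolvent of a one-dimensional diffusion is the product of its increasing and decreasing solutions, divided by their Wronskian and multiplied by the speed density $\mu$ \cite{borodin}. For $Q>0$ we conclude that
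\begin{equation}
\int_0^\infty e^{-st}P(Q,t)\,dt=\frac1{Z_\beta}\int_0^\infty dp\;p^{d-1}e^{-\beta E}\,\frac{E'}{p'}\,\mu(p')\,u(p)\,u(p')\int_0^p\frac{dr}{\mu(r)\,u(r)^2},
\label{dsolution}
\end{equation}
where again $E'=E+Q$. Together with Eq.~(\ref{ft}), this determines the heat distribution for any mass and initial temperature in all dimensions $d\ge2$.

\section{Conclusion}\label{sec7}

We have obtained analytically the heat distribution of a massive Relativistic Ornstein-Uhlenbeck particle. In one dimension it is given at all times by Eq.~(\ref{main}), and in higher dimensions by the Laplace transform (\ref{dsolution}). These formulas involve integrals of special functions, each defined by a series that converges for every mass.

The relativistic heat shares with the classical one its fluctuation symmetry and, in one dimension, its logarithmic peak. It differs in two respects. Its tails at finite time are Gaussian in every dimension. In one dimension, its relaxation also changes sharply when the thermal energy crosses the rest energy.

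Two questions remain open. The first is a time-domain formula for $d\geq2$ as explicit as Eq.~(\ref{main}). The second is whether the light-cone reduction survives an external force, which would give access to the work and to relativistic thermal machines.

\appendix

\section{The Jost function near threshold}\label{appA}

We first prove Eq.~(\ref{smallk}). Let $m$ range over a compact subset of $(0,\infty)$, and put $\sigma=\mathrm{Re}\,\nu\in[0,1/2)$. Choose $0<\delta\le1/4$ with $\sigma+2\delta\le1/2$ on this set, and let $\alpha=1/2+\sigma+\delta<1$. The constants $C$ below do not depend on $m$ or on $\arg\kappa$.

Write $h=\kappa\,g(b)$ with $b=\tau/\kappa$, so that $b$ runs over a ray in $\mathrm{Re}\,b\ge0$. Equation~(\ref{heq}) becomes
\begin{equation}
g_{bb}+\frac{m^2}{4b(1+b)}\,g=\frac{m^2\kappa^2}{b}\,g .
\label{geq}
\end{equation}
Without its right side this is a hypergeometric equation. The solution with the required initial data is $g_0=b\,{}_2F_1(\frac12+\nu,\frac12-\nu;2;-b)$. For $|b|\ge2$ the connection formula \cite[Sec.~15.8]{dlmf} gives
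\begin{equation}
g_0=\sum_\pm c_{\pm\nu}\,g_\pm,\qquad g_\pm=b^{1/2\pm\nu}\,[1+O(1/b)],\qquad
c_\nu=\frac{\Gamma(2\nu)}{\Gamma(\frac12+\nu)\,\Gamma(\frac32+\nu)} .
\end{equation}

Let $D(b,b_1)$ be the solution of the same unperturbed equation that vanishes at $b_1$ with unit slope. Take $|b_1|\le|b|$ on the ray, and put $W(b)=|b|(1+|b|)^{\alpha-1}\le|b|^\alpha$. We claim that
\begin{equation}
|g_0|\le CW(b),\qquad
\Big|g_0-\sum_\pm c_{\pm\nu}b^{1/2\pm\nu}\Big|\le C|b|^\delta,\qquad
|D(b,b_1)|\le CW(b)(1+|b_1|)^{1-\alpha}.
\label{bounds}
\end{equation}
Suppose first that $|\nu|\ge\delta$. The first two bounds follow from the expansions at $b=0$ and $b=\infty$. For the third there are three cases. If $|b_1|\ge2$, use $D=[g_+(b)g_-(b_1)-g_-(b)g_+(b_1)]/2\nu$. If $|b|\le2$, the iteration used in Eq.~(\ref{series}) gives $|D|\le C|b|$ and $|D_b|\le C$. If $|b_1|<2<|b|$, continue this solution outwards as a combination of $g_\pm$.

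For $|\nu|<\delta$, the three quantities are analytic in $\nu$, because the poles of $c_{\pm\nu}$ at $\nu=0$ cancel. The argument above bounds them on the complex circle $|\nu|=\delta$, and the maximum principle gives Eq.~(\ref{bounds}) inside it.

Equation~(\ref{geq}) is equivalent to $g=g_0+m^2\kappa^2\int_0^bD(b,b_1)g(b_1)\,db_1/b_1$. By Eq.~(\ref{bounds}), the ratio $|g|/W$ is at most $C+C|\kappa|^2\int_0^{|b|}(|g|/W)\,d|b_1|$. Gronwall's inequality then gives
\begin{equation}
|g-g_0|\le CW(b)\left(e^{C|\kappa|\tau}-1\right).
\end{equation}

We now make three replacements in Eq.~(\ref{F}):
\begin{itemize}
\item Replacing $g$ by $g_0$ changes $F$ by $O(|\kappa|^{2-\alpha})$.
\item Setting $\kappa=0$ everywhere outside $h$ changes it by $O(|\kappa|)$.
\item Replacing $g_0$ by its two leading powers changes it by $O(|\kappa|^{1-\delta})$.
\end{itemize}
All three errors are $O(|\kappa|^{3/4})$. What is left is
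\begin{equation}
-\frac{m^2}{4}\sum_\pm c_{\pm\nu}\,\kappa^{1/2\mp\nu}\int_0^\infty e^{-m\tau}(1+2\tau)\,\tau^{-1/2\pm\nu}d\tau
=-\frac14\sqrt{\kappa m}\,\sum_\pm\frac{\Gamma(\pm2\nu)\,(m+1\pm2\nu)}{\Gamma(\frac32\pm\nu)\,(\kappa m)^{\pm\nu}} .
\end{equation}
The duplication formula gives $\Gamma(2\nu)/\Gamma(\frac32+\nu)=4^\nu\Gamma(\nu)/[\sqrt\pi(1+2\nu)]$. Also, $m^2=1-4\nu^2$ implies $m(m+1+2\nu)=(1+2\nu)(1+m-2\nu)$. These two identities yield Eq.~(\ref{smallk}).

We next locate the zeros for $m>1$. Put $\nu=i\omega$, with $\omega=\frac12\sqrt{m^2-1}$. Then
\begin{equation}
S(\kappa)=2\,\big|(1+m-2i\omega)\Gamma(1+i\omega)\big|\,\frac{\sin\omega x}{\omega},\qquad x=\ln\frac{\bar\kappa}{\kappa},
\end{equation}
where
\begin{equation}
\bar\kappa=\frac4m\exp\left\{\frac1\omega\left[\arg\Gamma(1+i\omega)-\arctan\frac{2\omega}{1+m}\right]\right\}.
\end{equation}

Fix a small $r>0$ and consider the discs $|x-j\pi/\omega|<r$, with $j$ an integer. On their boundaries, and on the real axis outside them, $|\sin\omega x|/\omega\ge r/C$. Choose $\kappa_r<1/4$ so small that the error in Eq.~(\ref{smallk}) is less than $|S|$ on these sets when $|\kappa|\le 2\kappa_r$. By Rouch\'e's theorem, each disc meeting $(0,\kappa_r]$ contains exactly one zero of $F$, and $F$ has no other zeros in this interval. The zeros are real because $H$ is self-adjoint. As $r$ is arbitrary, the small zeros are asymptotic to $\bar\kappa e^{-j\pi/\omega}$, which proves Eq.~(\ref{efimov}).

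Finally let $m\to1^+$, so that $\bar\kappa\to4e^{-1-\gamma_E}>1/2$. The number $\kappa_r$ can be kept fixed, since Eq.~(\ref{smallk}) is uniform in $m$. At $m=1$ the function $F(\kappa)/(\kappa-\frac12)$ has no zeros in $[\kappa_r,1/2]$, by Section~\ref{sec5}. By continuity it has none there for $m$ close to $1$. The discs with $j\le0$ lie above $\kappa_r$, so $\kappa_1$ is the zero with $j=1$. Hence $\kappa_1\sim4e^{-1-\gamma_E}e^{-\pi/\omega}$, which is Eq.~(\ref{bkt}).

\section{Tails of the distribution}\label{appB}

By the Feynman-Kac formula and the transition density of the Bessel process \cite{borodin},
\begin{equation}
G_t(p,p')=\left(\frac{p'}{p}\right)^{(d-1)/2}N_t(p'-p)\;\Psi\!\left(\frac{pp'}{2t}\right)\Phi,\qquad
\Psi(x)=\sqrt{2\pi x}\,e^{-x}I_{d/2-1}(x).
\label{fk}
\end{equation}
Here $I_{d/2-1}$ is the modified Bessel function, so $\Psi$ is bounded and tends to one at infinity. The factor $\Phi$ is an average of $\exp(-\int_0^tV\,dt_1)$ over Brownian bridges from $\bm p$ to the sphere of radius $p'$.

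Each bridge is a straight line of length at least $p'-p\ge Q$, plus a fluctuation whose law does not depend on the endpoints. The time it spends in any fixed ball therefore tends to zero in probability as $Q\to\infty$, uniformly in the endpoints. Since $V$ is bounded and tends to $1/4$, we get $\Phi\to e^{-t/4}$ uniformly in $p$.

Let $\xi'=E'+p'$ and $\Delta=\xi'-\xi$. Since $0\le(E-p)-(E'-p')\le m$, we have $2Q\le\Delta\le2Q+m$. Moreover,
\begin{equation}
(p'-p)^2-Q^2=2(EE'-pp'-m^2)=m^2\left(\frac\Delta\xi-1+\frac\xi{\xi'}\right),\qquad E=\frac\xi2+\frac{m^2}{2\xi}.
\end{equation}
With the change of variable $\xi=(\Lambda/\beta)e^x$, the exponent in Eq.~(\ref{pq}) becomes
\begin{equation}
\beta E+\frac{(p'-p)^2}{4t}=\frac{Q^2-m^2}{4t}+\Lambda\cosh x+R,\qquad
R=\frac{\beta m^2}{2\xi}+\frac{m^2}{4t}\left(\frac{\Delta-2Q}{\xi}+\frac\xi{\xi'}\right)\ge0 .
\end{equation}
Using $dp=E\,dx$ and Eq.~(\ref{fk}), we have exactly
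\begin{equation}
P(Q,t)=\frac{e^{-Q/2-(Q^2-m^2)/4t}}{Z_\beta\sqrt{4\pi t}}\int dx\;E\,(pp')^{(d-1)/2}\,\frac{E'}{p'}\,\Psi\,\Phi\;e^{-\Lambda\cosh x-R},
\end{equation}
where the integral runs over $x>\ln(m\beta/\Lambda)$.

The factors in front of the last exponential are bounded by $CQ^Ce^{C|x|}$. The region $|x|>1$ thus contributes $O(Q^Ce^{-\Lambda\cosh1})$ to the integral, which is negligible because $\Lambda\propto\sqrt Q$. For $|x|\le1$ we have, uniformly, $R\to0$, $\Psi\to1$, $p\sim E\sim\Lambda e^x/2\beta$ and $p'\sim E'\sim Q$. By Laplace's method the integral is asymptotic to
\begin{equation}
e^{-t/4}\,Q^{(d-1)/2}\left(\frac\Lambda{2\beta}\right)^{(d+1)/2}\sqrt{\frac{2\pi}{\Lambda}}\;e^{-\Lambda},
\end{equation}
which proves Eq.~(\ref{tail}).

\end{document}
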